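\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\OptGeo}{\mathrm{OptGeo}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{\mathrm e}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ent}{\mathcal E}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that Curvature-Dimension conditions\\ do not depend on the transport exponent}
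\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Curvature-Dimension condition of Lott, Sturm and Villani has a variant $\CD_p(K,N)$ for each exponent $p>1$ of the transport cost. Akdemir, Cavalletti, Colinet, McCann and Santarcangelo proved that these variants agree on spaces of finite measure which are essentially non-branching for the exponents involved. We give a short proof of their theorem. The one-dimensional area formula and a second variation in two time variables replace the $L^1$ localization theory, the third order estimates and the factorization of the Jacobian.

The measure need only be locally finite, and non-branching is required only for the exponent in the conclusion. The argument also gives the local-to-global property of $\CD_p(K,N)$, which for $p=2$ is the theorem of Cavalletti and Milman.
\end{abstract}

\tableofcontents

\section{Introduction}

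Optimal transport gives a meaning to Ricci curvature bounds on spaces with no smooth structure. According to Lott--Villani \cite{LV} and Sturm \cite{St}, a metric measure space $(X,\sfd,\mm)$ has Ricci curvature at least $K$ and dimension at most $N$ when the R\'enyi entropy obeys a distorted concavity inequality along $W_2$-geodesics. This is the condition $\CD(K,N)$. Using $W_p$-geodesics instead, one obtains the condition $\CD_p(K,N)$ studied by Kell \cite{KellWp}. On a weighted manifold every choice of $p>1$ expresses the same bound on the Ricci tensor. On a singular space there is no such tensor through which to compare them.

The comparison was achieved by Akdemir, Cavalletti, Colinet, McCann and Santarcangelo \cite{ACCMS}: if $\mm(X)=1$ and the space is both $p$- and $q$-essentially non-branching, then $\CD_p(K,N)$ implies $\CD_q(K,N)$. They follow the scheme by which Cavalletti and Milman \cite{CMi} proved the local-to-global property of $\CD(K,N)$, and which Li \cite{Li} later extended to locally finite measures. To our knowledge it is the only scheme available for either result. It has four stages. The curvature bound is localized to the transport rays of signed distance functions, through the needle decomposition of Klartag \cite{Kl} and Cavalletti--Mondino \cite{CMo}. Two disintegrations of $\mm$ are compared, giving a formula for the Jacobian of a $W_q$-geodesic. A third order estimate in time is proved for Kantorovich potentials. Finally, a rigidity argument involving all pairs of times factors the Jacobian into a concave function and a one-dimensional $\CD(K,N)$ density.

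Here we give a direct proof of the following statement, which contains \cite[Theorem 1.1]{ACCMS}. As in that paper, $p,q\in(1,\infty)$, $K\in\R$ and $N\in(1,\infty)$.

\begin{theorem}[Independence of the exponent]\label{T:main}
Let $(X,\sfd,\mm)$ be a $q$-essentially non-branching metric measure space. If it satisfies $\CD_p(K,N)$, then it satisfies $\CD_q(K,N)$.
\end{theorem}

Neither $\mm(X)<\infty$ nor $p$-essential non-branching is assumed. Two further lemmas give the second main result of \cite{ACCMS}, again for locally finite measures.

\begin{theorem}[Local-to-global]\label{T:local}
Let $(X,\sfd,\mm)$ be a $p$-essentially non-branching length space with $\spt\mm=X$. If it satisfies $\CD_{p,loc}(K,N)$, then it satisfies $\CD_p(K,N)$.
\end{theorem}

Beyond textbook measure theory and optimal transport, the proof of Theorem \ref{T:main} uses one outside result: Kell's theorem on optimal maps for a fixed exponent (Theorem \ref{T:kell}), which is also a prerequisite of \cite{ACCMS}. We invoke no result of \cite{ACCMS} or \cite{CMi}, and no localization theorem.

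We do keep several ideas from that line of work. Cavalletti \cite{Ca} sliced a Wasserstein geodesic by the values of its potential, and observed that monotone transport along each slice is optimal. Our change of variable formula is a version of the one in \cite[Section 11]{CMi} and \cite[Section 5]{ACCMS}, and its proof is an integrated form of their Fubini argument. Testing the curvature condition on intervals of arbitrary lengths comes from \cite{CS,CMo}. The main new step is Proposition \ref{P:twopoint}. It lets us work at one intermediate time, with derivatives that exist only almost everywhere, so the last two stages above disappear. The first stage is reduced to a few lines by the strict inequality of Lemma \ref{L:rays}.

\subsection{Structure of the paper}

Section \ref{S:pre} contains the definitions and Kell's theorem. Section \ref{S:HL} studies a $W_q$-geodesic through its potentials. Section \ref{S:pq} proves Theorem \ref{T:main}. Section \ref{S:loc} is needed only for Theorem \ref{T:local}.

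\subsection{Brief overview}

Let $\nu$ be a $q$-optimal dynamical plan with marginals $\rho_t\mm$, and let $J_t(\gamma)=1/\rho_t(\gamma_t)$. Fix $s\in(0,1)$. We want to bound $J_s$ from below in terms of $J_{t_0}$ and $J_{t_1}$, where $s=(1-\lambda)t_0+\lambda t_1$.

Group the geodesics by the value of the potential at time $s$. Within a group they are disjoint, and sliding mass monotonically along them is the only optimal transport, whatever the exponent. So $\CD_p(K,N)$ applies to the density $h$ of $\mm$ along these geodesics. If, for instance, $K=0$ and $h$ is written as a function of time, then for all $L_0,L_1>0$
\[
\big(((1-\lambda)L_0+\lambda L_1)\,h_s\big)^{1/N}\ge(1-\lambda)(L_0h_{t_0})^{1/N}+\lambda(L_1h_{t_1})^{1/N}.
\]
The area formula shows that $h_t$ is proportional to $w_tJ_t$, for an explicit factor $w_t$ with $w_s=1$. One may think of $1/w_t$ as the relative spacing between neighbouring groups. The second variation gives
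\[
\frac{1-\lambda}{w_{t_0}}+\frac{\lambda}{w_{t_1}}\le1 .
\]
The choice $L_i=1/w_{t_i}$ therefore turns the inequality for $h$ into the desired inequality for $J$.

\section{Prerequisites}\label{S:pre}

\subsection{Geodesics and measures}

A metric measure space is a complete separable metric space $(X,\sfd)$ with a non-zero, locally finite Borel measure $\mm$. When $0<\mm(A)<\infty$ we write $\mm_A=\mm\llcorner_A/\mm(A)$. The space $\Geo(X)$ of constant speed minimizing geodesics $\gamma:[0,1]\to X$ carries the uniform distance. We set $\ee_t(\gamma)=\gamma_t$, $\ell=\ell(\gamma)=\sfd(\gamma_0,\gamma_1)$ and
\[
Z_t(A,B)=\{\gamma_t:\gamma\in\Geo(X),\ \gamma_0\in A,\ \gamma_1\in B\}.
\]

The probability measures with finite $p$-th moment form $\PP_p(X)$, and the absolutely continuous ones among them form $\PP_p(X,\sfd,\mm)$. A \emph{$p$-optimal dynamical plan} is a probability measure $\nu$ on $\Geo(X)$ such that $(\ee_0,\ee_1)_\sharp\nu$ is an optimal coupling for the cost $\sfd^p$. Those joining $\mu_0$ to $\mu_1$ form $\OptGeo_p(\mu_0,\mu_1)$. For duality, stability of optimal couplings and their lifting to dynamical plans, see \cite[Chapters 5 and 7]{Vi}.

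\begin{definition}[$p$-essentially non-branching \cite{RS,Kell}]
A set of geodesics is \emph{non-branching} if any two of its elements that agree on an interval $[0,t]$, $t>0$, are equal. The space is \emph{$p$-essentially non-branching} if every $p$-optimal dynamical plan between measures in $\PP_p(X,\sfd,\mm)$ is concentrated on a Borel non-branching set.
\end{definition}

The formulation in \cite{ACCMS} clearly implies this one.

\subsection{Curvature-Dimension conditions}

Let $\mathfrak s$ be the solution of
\begin{equation}\label{E:ode}
v''+\tfrac{K}{N-1}\,v=0
\end{equation}
with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$, and let $D\in(0,\infty]$ be its first positive zero. Put $\sigma^{(t)}(\theta)=\mathfrak s(t\theta)/\mathfrak s(\theta)$ for $0<\theta<D$, with $\sigma^{(t)}(0)=t$ and $\sigma^{(t)}(\theta)=\infty$ for $\theta\ge D$. The coefficient
\[
\tau^{(t)}(\theta)=\tau^{(t)}_{K,N}(\theta)=t^{1/N}\sigma^{(t)}(\theta)^{1-1/N}
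\]
is continuous from $(0,1)\times[0,\infty)$ to $(0,\infty]$. For a probability measure $\mu$ with absolutely continuous part $\rho\mm$, let $\Ent_N(\mu)=\int\rho^{1-1/N}d\mm$. By Jensen's inequality,
\begin{equation}\label{E:jensen}
\Ent_N(\mu)\le\mm(Z)^{1/N}\quad\text{if $\mu$ is concentrated on $Z$.}
\end{equation}

\begin{definition}[$\CD_p(K,N)$ and $\CD_{p,loc}(K,N)$]
The space satisfies $\CD_p(K,N)$ if any $\mu_0,\mu_1\in\PP_p(X,\sfd,\mm)$ are joined by some $\nu\in\OptGeo_p(\mu_0,\mu_1)$ such that, for all $t\in[0,1]$ and $N'\ge N$, we have $\mu_t:=(\ee_t)_\sharp\nu=\rho_t\mm$ and
\begin{equation}\label{E:CD}
\Ent_{N'}(\mu_t)\ge\int\Big(\tau^{(1-t)}_{K,N'}(\ell)\,\rho_0(\gamma_0)^{-1/N'}+\tau^{(t)}_{K,N'}(\ell)\,\rho_1(\gamma_1)^{-1/N'}\Big)\,\nu(d\gamma).
\end{equation}
It satisfies $\CD_{p,loc}(K,N)$ if each $o\in\spt\mm$ has a neighbourhood $X_o$ such that this holds whenever $\mu_0,\mu_1$ are supported in $X_o$.
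\end{definition}

The function $f_R(t)=\inf_{\theta\le R}\tau^{(1-t)}(\theta)^N$ is positive on $(0,1)$ and tends to $1$ as $t\to0$. Dropping the last term of \eqref{E:CD} gives, for any constant $V>0$,
\begin{equation}\label{E:crude}
\Ent_N(\mu_t)\ge\big(f_R(t)V\big)^{1/N}\quad\text{if $\rho_0\le1/V$ and $\ell\le R$ $\nu$-a.e.}
\end{equation}

\begin{definition}[Non-degeneracy]\label{D:nd}
We call $(X,\sfd,\mm)$ \emph{non-degenerate} if it is proper and geodesic, $\spt\mm=X$, and for each bounded $\Omega\subset X$ there is a Borel function $f:(0,1)\to(0,1]$ with $f(0+)=1$ such that
\begin{equation}\label{E:nd}
\mm(Z_t(A,o))\ge f(t)\,\mm(A)\quad\text{for all compact $A\subset\Omega$, $o\in\Omega$ and $t\in(0,1)$.}
\end{equation}
\end{definition}

By inner regularity \eqref{E:nd} extends to Borel sets $A$, so such a space is qualitatively non-degenerate in the sense of \cite{CH,Kell}. The next lemma is standard; compare \cite{St}.

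\begin{lemma}[$\CD_p$ spaces are non-degenerate]\label{L:nd}
A $\CD_p(K,N)$ space with $\spt\mm=X$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $\Omega$ be a ball, $R=\diam\Omega+1$, $o\in\Omega$, and let $A\subset\Omega$ be compact with $\mm(A)>0$. For small $\ve$, apply \eqref{E:crude} and \eqref{E:jensen} to the transport from $\mm_A$ to $\mm_{\bar B_\ve(o)}$:
\begin{equation}\label{E:bm}
\mm\big(Z_t(A,\bar B_\ve(o))\big)\ge f_R(t)\,\mm(A).
\end{equation}
If $r<1$, $t=1-r/(2R)$ and $\ve<r/2$, the set on the left lies in $B_r(o)$. Hence $\mm(B_r(o))\ge f_R(1-r/(2R))\,\mm(\Omega)$ for all $o\in\Omega$. It follows that all balls have finite measure, and then that there is a bound on the number of disjoint $r$-balls centred in $\Omega$. So $X$ is proper. Any two balls are joined by a geodesic, so $X$ is geodesic by the Arzel\`a--Ascoli theorem. As $\ve\to0$, the compact sets in \eqref{E:bm} decrease to $Z_t(A,o)$, which gives \eqref{E:nd}.
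\end{proof}

We use the following theorem, which extends results of \cite{CH} and \cite{CMo2}.

\begin{theorem}[Optimal maps; Kell \cite{Kell}]\label{T:kell}
Let $(X,\sfd,\mm)$ be non-degenerate and $q$-essentially non-branching, and let $\mu_0,\mu_1\in\PP_q(X)$ with $\mu_0\ll\mm$. Then $\OptGeo_q(\mu_0,\mu_1)$ has exactly one element $\nu$. The coupling $(\ee_0,\ee_1)_\sharp\nu$ is induced by a map, and $(\ee_t)_\sharp\nu\ll\mm$ for $t\in[0,1)$.
\end{theorem}

\section{Hopf--Lax transform with exponent $q$}\label{S:HL}

From here through Section \ref{Ss:curv}, the space is non-degenerate and $q$-essentially non-branching. We fix $\mu_0,\mu_1\in\PP_q(X,\sfd,\mm)$ and the plan $\nu\in\OptGeo_q(\mu_0,\mu_1)$. We write $(\ee_t)_\sharp\nu=\rho_t\mm$, choosing $\rho_t(x)$ finite and jointly Borel in $(x,t)$, and set
\[
J_t(\gamma)=1/\rho_t(\gamma_t).
\]
This is positive, and for each $t$ it is finite $\nu$-a.e.

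\subsection{Intermediate-time Kantorovich potentials}

For $t>0$ let $c_t(x,y)=\sfd(x,y)^q/(qt^{q-1})$. By strict convexity of the $q$-th power,
\begin{equation}\label{E:tri}
c_{t+u}(x,z)\le c_t(x,y)+c_u(y,z),\quad\text{with equality iff }y\in Z_{t/(t+u)}(x,z).
\end{equation}
Kantorovich duality provides an upper semicontinuous $\f_0:X\to[-\infty,\infty)$ such that, with
\begin{equation}\label{E:HL}
\f_t(x)=\sup_{y\in X}\{\f_0(y)-c_t(y,x)\},\qquad t\in(0,1],
\end{equation}
the plan $\nu$ is concentrated on the closed set
\[
G_\f=\{\gamma\in\Geo(X):\f_0(\gamma_0)-\f_1(\gamma_1)=c_1(\gamma_0,\gamma_1)\}.
\]
Conversely, every compactly supported probability measure on $G_\f$ is $q$-optimal.

Any $\gamma\in G_\f$ gives the bound $\f_0\le\f_1(\gamma_1)+c_1(\cdot,\gamma_1)$. So the supremum in \eqref{E:HL} can be restricted to a bounded set, locally uniformly in $(x,t)\in X\times(0,1)$, and $\f_t(x)$ is finite and continuous there. From \eqref{E:tri} we get
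\begin{equation}\label{E:sub}
\f_t(x)\le\f_u(y)+c_{u-t}(x,y),\qquad0\le t<u\le1.
\end{equation}
Applying this along $\gamma\in G_\f$ on $[0,t]$ and on $[t,1]$ forces equality in both cases:
\begin{equation}\label{E:affine}
\f_t(\gamma_t)=\f_0(\gamma_0)-t\,\ell^q/q .
\end{equation}
In particular $\gamma\mapsto\f_t(\gamma_t)$ is continuous on $G_\f$ also for $t=0,1$.

\begin{lemma}[Strict inequality between distinct geodesics]\label{L:strict}
There is a Borel set $G_*\subset G_\f$ with $\nu(G_*)=1$ such that
\begin{equation}\label{E:strict}
\f_0(\gamma_0)-\f_1(\gamma'_1)<c_1(\gamma_0,\gamma'_1)\quad\text{for all distinct }\gamma,\gamma'\in G_*.
\end{equation}
Moreover, each segment of each $\gamma\in G_*$ is the only geodesic between its endpoints, and $\ee_t$ is injective on $G_*$ for every $t\in[0,1]$.
\end{lemma}

\begin{proof}
The pairs of distinct elements of $G_\f$ with a common initial point form a $\sigma$-compact set. Suppose that the set of these initial points has positive measure. Then there are a compact set $A$ with $\mm(A)>0$ and Borel maps $S,S':A\to G_\f$ such that $S(x)\ne S'(x)$ and both start at $x$. The plan $\frac12(S_\sharp\mm_A+S'_\sharp\mm_A)$ is optimal, so its coupling is induced by a map, and $\ee_1\circ S=\ee_1\circ S'$ a.e. The uniqueness in Theorem \ref{T:kell} now gives $S_\sharp\mm_A=S'_\sharp\mm_A$, that is, $S=S'$ a.e. This is a contradiction. The same argument applies to final points.

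Thus the set $G_*$ of those $\gamma\in G_\f$ which share neither their initial nor their final point with another element of $G_\f$ is Borel and has full measure. Replacing a segment of $\gamma$ by another geodesic produces an element of $G_\f$ with the same endpoints, so segments are unique. If $\gamma,\gamma'\in G_*$ violate the inequality in \eqref{E:strict}, a geodesic from $\gamma_0$ to $\gamma_1'$ belongs to $G_\f$, and so equals both $\gamma$ and $\gamma'$. Finally, if $\gamma_t=\gamma'_t$ with $0<t<1$, then \eqref{E:affine} and \eqref{E:tri} give
\[
\f_0(\gamma_0)-\f_1(\gamma_1')=c_t(\gamma_0,\gamma_t)+c_{1-t}(\gamma_t,\gamma_1')\ge c_1(\gamma_0,\gamma_1'),
\]
so $\gamma=\gamma'$.
\end{proof}

\subsection{Continuity of the Jacobian}

The following estimate and its proof by finite approximation are due to Cavalletti--Huesmann \cite{CH} and Kell \cite{Kell}.

\begin{lemma}[Volume along the transport]\label{L:volume}
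Let $B\subset G_*$ be compact, and let $f$ be as in Definition \ref{D:nd} for a bounded set containing the geodesics of $B$. For distinct $t\in[0,1]$ and $u\in(0,1)$,
\[
\mm(\ee_u(B))\ge f(\theta)\,\mm(\ee_t(B)),\qquad\text{where }
\theta=\frac{u-t}{1-t}\ \text{ if }t<u,\quad\theta=\frac{t-u}{t}\ \text{ if }t>u.
\]
\end{lemma}

\begin{proof}
We treat $t<u$. For the other case, reverse the geodesics and use $(-\f_1,-\f_0)$ in place of $(\f_0,\f_1)$. Take increasing finite sets $Y_n$ with dense union in $\ee_1(B)$. For fixed $n$ and $y\in Y_n$, let $V^t_y$ be the closed set of points $x$ for which $y$ minimizes $c_{1-t}(x,\cdot)+\f_1$ over $Y_n$, and define $V_y^u$ likewise. By \eqref{E:tri}, $Z_\theta(V^t_y,y)\subset V^u_y$.

For $y\neq y'$ the set $V^u_y\cap V^u_{y'}$ is null. Indeed, $\sfd(\cdot,y)^q-\sfd(\cdot,y')^q$ is constant on it. If it contained a compact set $A$ of positive measure, the product coupling of $\mm_A$ and $\frac12(\delta_y+\delta_{y'})$ would be optimal, contrary to Theorem \ref{T:kell}. We may therefore sum \eqref{E:nd} over $y$:
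\[
\mm(F_n)\ge f(\theta)\,\mm(\ee_t(B)),\qquad F_n:=\bigcup_{y\in Y_n}Z_\theta(\ee_t(B)\cap V^t_y,\,y).
\]

Since $\f_1$ is continuous on $\ee_1(B)$, any cluster point $x$ of a sequence $x_n\in F_n$ lies in $Z_\theta(\gamma_t,\gamma'_1)$ for some $\gamma,\gamma'\in B$ with
\[
c_{1-t}(\gamma_t,\gamma_1')+\f_1(\gamma_1')\le c_{1-t}(\gamma_t,\gamma_1)+\f_1(\gamma_1).
\]
Adding $t\ell(\gamma)^q/q$ and using \eqref{E:tri}, we find $c_1(\gamma_0,\gamma_1')+\f_1(\gamma_1')\le\f_0(\gamma_0)$. By Lemma \ref{L:strict}, $\gamma'=\gamma$ and $x=\gamma_u$. So every neighbourhood of the compact set $\ee_u(B)$ contains $F_n$ for large $n$, and the claim follows.
\end{proof}

We now fix $s\in(0,1)$ and a compact set
\begin{equation}\label{E:G}
G\subset\{\gamma\in G_*:\ \ell(\gamma)>0,\ \rho_s(\gamma_s)>0\}.
\end{equation}

\begin{corollary}[The Jacobian near the times $0$, $s$ and $1$]\label{C:J}
For every $t\in[0,1]$,
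\begin{equation}\label{E:J}
\mm\llcorner_{\ee_t(G)}=(\ee_t)_\sharp(J_t\,\nu\llcorner_G).
\end{equation}
For $\nu$-a.e.\ $\gamma\in G$, with limits taken outside a null set of times,
\begin{equation}\label{E:limits}
\liminf_{t\to0}J_t\ge J_0,\qquad\lim_{t\to s}J_t=J_s,\qquad\liminf_{t\to1}J_t\ge J_1 .
\end{equation}
\end{corollary}

\begin{proof}
As $\ee_t$ is injective on $G_*$, we have $(\ee_t)_\sharp(\nu\llcorner_G)=\rho_t\mm\llcorner_{\ee_t(G)}$. If $B\subset G$ is compact and $\rho_t$ vanishes on $\ee_t(B)$, then $\nu(B)=0$. Hence $\mm(\ee_s(B))=0$ by \eqref{E:G}, and $\mm(\ee_t(B))=0$ by Lemma \ref{L:volume}. So $\rho_t>0$ a.e.\ on $\ee_t(G)$, which proves \eqref{E:J}. Lemma \ref{L:volume} now says that $J_u\ge f(\theta)J_t$ holds $\nu$-a.e.\ on $G$. Apply this to the pairs of times $(0,t)$, $(s,t)$, $(t,s)$ and $(1,t)$, and use Fubini's theorem and $f(0+)=1$.
\end{proof}

\subsection{First and second order inequalities}

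Dots denote derivatives of $t\mapsto\f_t(x)$ at a fixed point $x$. By \eqref{E:HL}, $\f_t(x)$ is a convex function of $t^{1-q}$. So it is locally Lipschitz in $t\in(0,1)$, and for a.e.\ $t$ it has an expansion
\begin{equation}\label{E:taylor}
\f_{t+\ve}(x)=\f_t(x)+\ve\dot\f_t(x)+\tfrac12\ve^2\ddot\f_t(x)+o(\ve^2),
\end{equation}
in which $\ddot\f_t(x)$ is also the derivative of $\dot\f_t(x)$ along the set where the latter exists.

Call $(\gamma,t)\in G\times(0,1)$ \emph{regular} if an expansion \eqref{E:taylor} holds at $x=\gamma_t$. This is a Borel condition, since $\f$ is continuous. By Fubini's theorem and $(\ee_t)_\sharp\nu\ll\mm$, it holds $\nu\otimes\Leb$-a.e. At regular pairs define
\[
z_t(\gamma)=\frac{\ddot\f_t(\gamma_t)}{(q-1)\ell^q},\qquad w_t(\gamma)=1+(t-s)\,z_t(\gamma),
\]
and put $w_t(\gamma)=1$ elsewhere. Let $T_x=\{t\in(0,1):x\in\ee_t(G)\}$. The facts in the next lemma are known from \cite{CMi,ACCMS}.

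\begin{lemma}[Time derivatives of the potential]\label{L:first}
For $(\gamma,t)\in G\times(0,1)$ we have $\dot\f_t(\gamma_t)=(q-1)\ell^q/q$ and $w_t(\gamma)>0$. Moreover $w_t(\gamma)\to w_s(\gamma)=1$ as $t\to s$. For each $x$, the function $t\mapsto\dot\f_t(x)$ is locally Lipschitz on $T_x$.
\end{lemma}

\begin{proof}
Let $x=\gamma_t$. By \eqref{E:sub} and \eqref{E:affine},
\[
\f_0(\gamma_0)-\frac{(t\ell)^q}{qu^{q-1}}\le\f_u(x)\le\f_1(\gamma_1)+\frac{((1-t)\ell)^q}{q(1-u)^{q-1}},\qquad u\in(0,1),
\]
with equalities at $u=t$. There both bounds have derivative $(q-1)\ell^q/q$, which identifies $\dot\f_t(x)$. At a regular pair, comparing second derivatives gives $-1/t\le z_t\le1/(1-t)$, and the claims about $w$ follow. The bounds also give
\[
|\f_u(x)-\f_t(x)-(u-t)\dot\f_t(x)|\le C(u-t)^2,
\]
with $C$ uniform for $t\in T_x$ and $u$ in a compact subinterval of $(0,1)$. If $u\in T_x$ too, exchange $t$ and $u$ and add, to get $|\dot\f_u(x)-\dot\f_t(x)|\le2C|u-t|$.
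\end{proof}

The next inequality comes from varying the two times in \eqref{E:sub} at different rates, while the two points stay fixed.

\begin{proposition}[Two-point inequality]\label{P:twopoint}
Let $(\gamma,t_0)$ and $(\gamma,t_1)$ be regular, with $t_0<s<t_1$, and write $s=(1-\lambda)t_0+\lambda t_1$. Then
\[
\frac{1-\lambda}{w_{t_0}(\gamma)}+\frac{\lambda}{w_{t_1}(\gamma)}\le1 .
\]
\end{proposition}

\begin{proof}
Put $\Delta=t_1-t_0$, $L_i=1/w_{t_i}$ and $L=(1-\lambda)L_0+\lambda L_1$. By \eqref{E:sub} and \eqref{E:affine},
\[
\f_{t_0+\ve L_0}(\gamma_{t_0})-\f_{t_1+\ve L_1}(\gamma_{t_1})\le\frac{(\Delta\ell)^q}{q\,(\Delta+\ve(L_1-L_0))^{q-1}}
\]
for small $|\ve|$, with equality at $\ve=0$. The first order terms agree, and the second order terms give
\begin{equation}\label{E:index}
\Delta\,(z_{t_0}L_0^2-z_{t_1}L_1^2)\le(L_1-L_0)^2 .
\end{equation}
Now $\lambda\Delta z_{t_0}=1-1/L_0$ and $(1-\lambda)\Delta z_{t_1}=1/L_1-1$. Multiplying \eqref{E:index} by $\lambda(1-\lambda)$ yields
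\[
(1-\lambda)(L_0^2-L_0)+\lambda(L_1^2-L_1)\le\lambda(1-\lambda)(L_1-L_0)^2,
\]
which rearranges to $L^2\le L$.
\end{proof}

\begin{remark}[Relation to the third order estimate]
The derivation of \eqref{E:index} works for all real $L_0,L_1$. Taking $L_0=1$ and $L_1=1-\Delta z_{t_0}$ and letting $\Delta\to0$ gives $z'\ge z^2$ wherever $z$ is differentiable. This is the third order inequality of \cite{CMi,ACCMS}. We will not need it, nor any regularity of $z$.
\end{remark}

\section{Curvature-Dimension conditions: from $p$ to $q$}\label{S:pq}

\subsection{Partition by potential values}

For $a\in\R$ let $G_a=\{\gamma\in G:\f_s(\gamma_s)=a\}$. We parametrize each $\gamma\in G$ by signed arclength from $\gamma_s$:
\[
\gamma[r]=\gamma_{s+r/\ell},\qquad r\in U_\gamma:=(-s\ell,(1-s)\ell).
\]

\begin{lemma}[Changing geodesic costs extra distance]\label{L:rays}
If $\gamma,\gamma'\in G_a$ are distinct, then
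\[
\sfd(\gamma[r],\gamma'[r'])>|r'-r|\quad\text{for all }r\in U_\gamma,\ r'\in U_{\gamma'}.
\]
In particular $(\gamma,t)\mapsto\gamma_t$ is injective on $G_a\times(0,1)$.
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be the two lengths. By \eqref{E:affine}, $\f_0(\gamma_0)=a+s\ell^q/q$ and $\f_1(\gamma_1')=a-(1-s)(\ell')^q/q$. So \eqref{E:strict} and convexity give
\[
\sfd(\gamma_0,\gamma_1')^q>s\ell^q+(1-s)(\ell')^q\ge(s\ell+(1-s)\ell')^q .
\]
On the other hand, $\sfd(\gamma_0,\gamma_1')\le(s\ell+r)+\sfd(\gamma[r],\gamma'[r'])+((1-s)\ell'-r')$. Hence $\sfd(\gamma[r],\gamma'[r'])>r'-r$. Now exchange the two geodesics.
\end{proof}

\subsection{Change of variable formula}

Define a positive function $h_\gamma$ on $U_\gamma$ by
\begin{equation}\label{E:h}
h_\gamma((t-s)\ell)=\ell^{q-1}\,w_t(\gamma)\,J_t(\gamma).
\end{equation}

\begin{proposition}[The density of $\mm$ along $G_a$]\label{P:change}
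There is a disintegration $\nu\llcorner_G=\int_\R\nu_a\,da$ into finite measures $\nu_a$ concentrated on $G_a$ with the following property. For a.e.\ $a$, the restriction of $\mm$ to $\{\gamma_t:\gamma\in G_a,\ 0<t<1\}$ is the image of $h_\gamma(r)\,dr\,\nu_a(d\gamma)$ under the injective map $(\gamma,r)\mapsto\gamma[r]$. In particular, $h_\gamma$ is integrable for $\nu$-a.e.\ $\gamma\in G$.
\end{proposition}

\begin{proof}
By Lemmas \ref{L:strict} and \ref{L:rays}, the continuous maps
\[
(\gamma,t)\mapsto(\gamma_t,t)\qquad\text{and}\qquad(\gamma,t)\mapsto(\gamma_t,\f_s(\gamma_s))
\]
are injective on $G\times(0,1)$. So a Borel set $S\subset G\times(0,1)$ has Borel images $S'$ and $S''$ in $X\times\R$. By \eqref{E:affine} and Lemma \ref{L:first}, the second map is the first followed by $(x,t)\mapsto(x,\Phi_x(t))$, where
\[
\Phi_x(t)=\f_t(x)+\frac{t-s}{q-1}\,\dot\f_t(x),\qquad t\in T_x,
\]
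is the propagated potential of \cite{CMi}. Thus $\Phi_x$ is injective and locally Lipschitz. For a.e.\ $t\in T_x$, writing $x=\gamma_t$, its derivative is
\[
\Phi_x'(t)=\frac{q\,\dot\f_t(x)+(t-s)\,\ddot\f_t(x)}{q-1}=\ell^qw_t(\gamma)>0 .
\]
The one-dimensional area formula, applied for each $x$, gives $(\mm\otimes\Leb)(S'')=\int_{S'}\Phi_x'(t)\,\mm(dx)\,dt$. By Fubini's theorem and \eqref{E:J}, this reads
\begin{equation}\label{E:area}
\int_\R\mm\big(\{\gamma_t:(\gamma,t)\in S,\ \gamma\in G_a\}\big)\,da=\int_S\ell^qw_tJ_t\,d\nu\,dt .
\end{equation}
Both sides are finite because $G$ is compact.

Take $S=\{(\gamma,t):\f_s(\gamma_s)\in E\}$ with $\Leb(E)=0$. The left side vanishes and the integrand on the right is positive. So the image of $\nu\llcorner_G$ under $\gamma\mapsto\f_s(\gamma_s)$ is absolutely continuous, and conditioning on this function gives $\nu\llcorner_G=\int\nu_a\,da$. Next, apply \eqref{E:area} to $S\cap\{\f_s(\gamma_s)\in E\}$ for arbitrary Borel sets $S$ and $E$. For each $S$ we obtain
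\[
\mm\big(\{\gamma_t:(\gamma,t)\in S,\ \gamma\in G_a\}\big)=\int_S\ell^qw_tJ_t\,d\nu_a\,dt\quad\text{for a.e.\ }a.
\]
For a.e.\ $a$ both sides are finite measures in $S$. Using a countable generating algebra, we can therefore choose the exceptional set independently of $S$. The substitution $r=(t-s)\ell$ finishes the proof.
\end{proof}

\subsection{Curvature estimates}\label{Ss:curv}

Given $r_0,r_1,L_0,L_1$ and $\lambda\in(0,1)$, write $r_\lambda=(1-\lambda)r_0+\lambda r_1$ and $L_\lambda=(1-\lambda)L_0+\lambda L_1$. Let $Q_\gamma\subset U_\gamma$ be the set of Lebesgue points of $h_\gamma^{1/N}$; on it, $0<h_\gamma<\infty$.

\begin{proposition}[Curvature bound for $h_\gamma$]\label{P:needle}
Assume $\CD_p(K,N)$. For $\nu$-a.e.\ $\gamma\in G$, the function $h=h_\gamma$ satisfies
\begin{equation}\label{E:needle}
\big(L_\lambda h(r_\lambda)\big)^{1/N}\ge\tau^{(1-\lambda)}(r_1-r_0)\big(L_0h(r_0)\big)^{1/N}+\tau^{(\lambda)}(r_1-r_0)\big(L_1h(r_1)\big)^{1/N}
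\end{equation}
for all $r_0<r_\lambda<r_1$ in $Q_\gamma$ and all $L_0,L_1>0$. Under $\CD_{p,loc}(K,N)$, the same holds when $r_1-r_0<\delta$, for some $\delta>0$ depending on $G$.
\end{proposition}

\begin{proof}
Fix $\lambda$ and intervals $I_i=[r_i,r_i+L_i]$ with $r_0+L_0<r_1$. Let $a$ be a value for which Proposition \ref{P:change} holds. Let $B\subset G_a$ be a Borel set with $\nu_a(B)>0$ such that $I_0\cup I_1\subset U_\gamma$ for all $\gamma\in B$. Choose $\gamma$ at random according to the normalization of $\nu_a\llcorner_B$, and choose $\xi$ independently and uniformly in $[0,1]$. For $i\in\{0,\lambda,1\}$ let $\beta_i$ be the law of $\gamma[r_i+\xi L_i]$. By Proposition \ref{P:change}, $\beta_i\ll\mm$, with density $1/(\nu_a(B)L_ih_\gamma(r))$ at $\gamma[r]$ for $\gamma\in B$ and $r\in I_i$. Hence
\[
\Ent_N(\beta_i)=\nu_a(B)^{\frac1N-1}\int_BE_i\,d\nu_a,\qquad E_i(\gamma):=\int_0^1\big(L_ih_\gamma(r_i+\xi L_i)\big)^{1/N}d\xi .
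\]

Any coupling of $\beta_0$ and $\beta_1$ is the law of a pair $(\gamma[r],\gamma'[r'])$, with $r$ uniform in $I_0$ and $r'$ uniform in $I_1$. Its cost satisfies
\[
\mathbb E\,\sfd(\gamma[r],\gamma'[r'])^p\ \ge\ \mathbb E\,|r'-r|^p\ \ge\ \int_0^1|r_1+\xi L_1-r_0-\xi L_0|^p\,d\xi .
\]
By Lemma \ref{L:rays}, the first inequality is an equality exactly when $\gamma=\gamma'$ almost surely. By strict convexity of the cost on the line, the second is an equality exactly when $r'$ is the increasing affine image of $r$. So the only $p$-optimal coupling is the law of $(\gamma[r_0+\xi L_0],\gamma[r_1+\xi L_1])$. By Lemma \ref{L:strict}, these two points are joined by only one geodesic. Thus $\OptGeo_p(\beta_0,\beta_1)$ has a single element, and its marginal at time $\lambda$ is $\beta_\lambda$.

This plan must satisfy \eqref{E:CD}. Writing $\underline\tau^{(t)}$ for the minimum of $\tau^{(t)}$ on the interval $I_1-I_0$, we conclude that
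\begin{equation}\label{E:averaged}
E_\lambda\ge\underline\tau^{(1-\lambda)}E_0+\underline\tau^{(\lambda)}E_1
\end{equation}
holds after integration over $B$. As $B$ and $a$ vary, we see that \eqref{E:averaged} holds for $\nu$-a.e.\ $\gamma\in G$ with $I_0\cup I_1\subset U_\gamma$. Outside one null set of geodesics it then holds for all admissible rational $\lambda,r_i,L_i$, and by continuity for all admissible real values. Replace $L_i$ by $\ve L_i$, divide by $\ve^{1/N}$ and let $\ve\to0$ to obtain \eqref{E:needle}.

In the local case, compactness gives $\delta>0$ such that every closed ball of radius $2\delta$ centred on a geodesic of $G$ lies in some $X_o$. The argument above then applies if $r_1+L_1-r_0<\delta$ and $\{\gamma[r_0]:\gamma\in B\}$ has diameter less than $\delta$. Such sets $B$ suffice to deduce \eqref{E:averaged} almost everywhere.
\end{proof}

\subsection{Main theorem}\label{Ss:main}

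\begin{proof}[Proof of Theorem \ref{T:main}]
A dynamical plan whose marginals are all absolutely continuous is concentrated on geodesics in $\spt\mm$. So the hypotheses pass to $\spt\mm$, the conclusion passes back to $X$, and we may assume $\spt\mm=X$. By Lemma \ref{L:nd} the space is non-degenerate. Let $\mu_0,\mu_1,\nu$ be as in Section \ref{S:HL}, and fix $s\in(0,1)$. We claim that
\begin{equation}\label{E:goal}
J_s^{1/N}\ge\tau^{(1-s)}(\ell)\,J_0^{1/N}+\tau^{(s)}(\ell)\,J_1^{1/N}\qquad\nu\text{-a.e.}
\end{equation}

Consider first $G^0=G_*\cap\{\ell=0\}$. The measure $(\ee_t)_\sharp(\nu\llcorner_{G^0})=\rho_t\mm\llcorner_{\ee_0(G^0)}$ does not depend on $t$. So $J_0=J_s=J_1$ a.e.\ on $G^0$, and \eqref{E:goal} is an equality there.

Up to a null set, the remaining geodesics are covered by countably many compact sets $G$ as in \eqref{E:G}. For a.e.\ $\gamma\in G$ we have $0\in Q_\gamma$ and $h_\gamma(0)=\ell^{q-1}J_s$, by \eqref{E:limits} and Lemma \ref{L:first}. Moreover, for a.e.\ $t_0<s$ and a.e.\ $t_1>s$, the pairs $(\gamma,t_i)$ are regular and $r_i:=(t_i-s)\ell\in Q_\gamma$. Apply \eqref{E:needle} with
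\[
\lambda=\frac{s-t_0}{t_1-t_0},\qquad L_0=\frac1{w_{t_0}(\gamma)},\qquad L_1=\frac1{w_{t_1}(\gamma)}.
\]
Then $r_\lambda=0$, and $L_ih_\gamma(r_i)=\ell^{q-1}J_{t_i}$ for $i=0,1$ by \eqref{E:h}. Proposition \ref{P:twopoint} gives $L_\lambda\le1$. Therefore
\[
J_s^{1/N}\ge\tau^{(1-\lambda)}\big((t_1-t_0)\ell\big)\,J_{t_0}^{1/N}+\tau^{(\lambda)}\big((t_1-t_0)\ell\big)\,J_{t_1}^{1/N}.
\]
Letting $t_0\to0$ and $t_1\to1$ and using \eqref{E:limits} proves \eqref{E:goal}.

Integrating \eqref{E:goal} against $\nu$ gives \eqref{E:CD} at time $s$ with $N'=N$. Since $J_s$ is finite a.e., \eqref{E:goal} also forces $\ell<D$ a.e., so \eqref{E:CD} is an identity at times $0$ and $1$. Finally, the hypothesis holds with any $N'\ge N$ in place of $N$, and $\nu$ does not depend on $N'$. Hence $\CD_q(K,N)$ holds.
\end{proof}

\section{Curvature-Dimension conditions: from local to global}\label{S:loc}

For a space with full support, the global hypothesis was used twice: to obtain non-degeneracy, and to obtain \eqref{E:needle} for distant points. We now recover both from the local hypothesis. The first lemma is a weak form, for general $p$, of the theorem of Cavalletti and Sturm \cite{CS}. Its proof uses two standard facts about proper geodesic spaces.
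\begin{enumerate}
\item[(a)] $\Ent_N$ is weakly upper semicontinuous on the probability measures supported in a fixed compact set \cite{LV,St}.
\item[(b)] If the space is $p$-essentially non-branching, $\eta$ is a $p$-optimal dynamical plan between measures in $\PP_p(X,\sfd,\mm)$, and $t\in(0,1)$, then $\ee_t$ is injective on a Borel set of full $\eta$-measure (\cite[Section 2]{Kell}, after \cite{RS}).
\end{enumerate}

\begin{lemma}[Non-degeneracy from the local condition]\label{L:ndloc}
Under the hypotheses of Theorem \ref{T:local}, the space is non-degenerate.
\end{lemma}

\begin{proof}
The packing argument of Lemma \ref{L:nd} applies to any ball whose double has finite measure and lies in some $X_o$. So $X$ is locally compact, hence proper and geodesic by the Hopf--Rinow theorem.

Let $\Omega$ be bounded. Choose $\kappa\in(0,1/3)$ so that every set of diameter at most $3\kappa$ meeting $\Omega$ lies in one of the neighbourhoods given by $\CD_{p,loc}(K,N)$. Choose $b\in(0,1)$ with $b\diam\Omega<\kappa$. We claim that
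\begin{equation}\label{E:short}
\mm(Z_{bt}(A,o))\ge f_1(t)\,\mm(A)\quad\text{for compact $A\subset\Omega$, $o\in\Omega$ and $t\in(0,1)$.}
\end{equation}
We may assume $\mm(A)>0$. Let $\mu$ be the marginal at time $b$ of a dynamical plan from $\mm_A$ to $\delta_o$, and define $c_t$ with exponent $p$. Every $\eta\in\OptGeo_p(\mm_A,\mu)$ satisfies
\[
\int\big(c_b(\gamma_0,\gamma_1)+c_{1-b}(\gamma_1,o)\big)\,d\eta\le\int c_1(\gamma_0,o)\,d\eta,
\]
because the coupling that defines $\mu$ gives equality. By \eqref{E:tri}, $\eta$-a.e.\ $\gamma$ has $\gamma_1\in Z_b(\gamma_0,o)$, and so
\begin{equation}\label{E:eta}
\ell(\gamma)<\kappa\quad\text{and}\quad\gamma_t\in Z_{bt}(A,o).
\end{equation}

Approximate $\mu$ weakly by probability measures $\mu^n\ll\mm$ with uniformly bounded supports, and let $\pi^n$ be a $p$-optimal coupling of $\mm_A$ and $\mu^n$. By stability and \eqref{E:eta}, $\pi^n(\{\sfd<\kappa\})\to1$. Partition $A$ into finitely many Borel sets $A_j$ of diameter at most $\kappa$. For fixed $n$, let $\alpha_j$ be the mass of the restriction of $\pi^n$ to $(A_j\times X)\cap\{\sfd<\kappa\}$. When $\alpha_j>0$, join the normalized marginals of this piece by a plan $\eta_j$ given by $\CD_{p,loc}(K,N)$. Adding to $\sum_j\alpha_j\eta_j$ any lift of the rest of $\pi^n$ produces a plan $\eta^n\in\OptGeo_p(\mm_A,\mu^n)$. The $A_j$ are disjoint, so by (b) the measures $(\ee_t)_\sharp\eta_j$ are mutually singular. Using \eqref{E:crude} with $V=\alpha_j\mm(A)$, we get
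\[
\Ent_N((\ee_t)_\sharp\eta^n)\ge\sum_j\alpha_j^{1-1/N}\,\Ent_N((\ee_t)_\sharp\eta_j)\ge\big(f_1(t)\,\mm(A)\big)^{1/N}\,\pi^n(\{\sfd<\kappa\}).
\]
A subsequence of $\eta^n$ converges to some $\eta\in\OptGeo_p(\mm_A,\mu)$. Now (a), \eqref{E:eta} and \eqref{E:jensen} give \eqref{E:short}.

This is \eqref{E:nd} for small times. For any other $t\in(0,1)$, write $1-t=(1-u)^k$ with $u$ small. The set $Z_t(A,o)$ contains the $k$-th iterate of $A$ under $Z_u(\cdot,o)$. All the iterates are compact and stay within distance $\diam\Omega$ of $\Omega$. It remains to apply \eqref{E:short} $k$ times, for this larger bounded set.
\end{proof}

The second lemma is the familiar locality of one-dimensional curvature bounds. The choice of lengths in its proof is that of \cite{CS,CMo}.

\begin{lemma}[Local-to-global on an interval]\label{L:1d}
Let $Q$ be dense in an open interval, $h:Q\to(0,\infty)$ and $\delta>0$. Suppose that \eqref{E:needle} holds for all $L_0,L_1>0$ and all triples $r_0<r_\lambda<r_1$ in $Q$ with $r_1-r_0<\delta$. Then it holds without the restriction on $r_1-r_0$.
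\end{lemma}

\begin{proof}
Put $g=h^{1/(N-1)}$. For a triple with $r_1-r_0<D$, let
\[
b_0=\sigma^{(1-\lambda)}(r_1-r_0)\,g(r_0),\qquad b_1=\sigma^{(\lambda)}(r_1-r_0)\,g(r_1).
\]
The right side of \eqref{E:needle} equals $((1-\lambda)L_0)^{1/N}b_0^{1-1/N}+(\lambda L_1)^{1/N}b_1^{1-1/N}$. By H\"older's inequality this is at most $L_\lambda^{1/N}(b_0+b_1)^{1-1/N}$, with equality when $(1-\lambda)L_0=b_0$ and $\lambda L_1=b_1$. So \eqref{E:needle} holds for all $L_0,L_1$ exactly when
\begin{equation}\label{E:sigma}
g(r_\lambda)\ge b_0+b_1 .
\end{equation}
Here $b_0+b_1$ is the value at $r_\lambda$ of the solution of \eqref{E:ode} which agrees with $g$ at $r_0$ and $r_1$.

On an interval of length less than $D$, equation \eqref{E:ode} has a positive solution $v$. If $\zeta'=v^{-2}$, its solutions are the products of $v$ with affine functions of $\zeta$. Thus \eqref{E:sigma} says that $g/v$ is a concave function of $\zeta$. Concavity on a dense set is a local property, as one sees by comparing successive slopes along a fine partition. This proves \eqref{E:sigma} whenever $r_1-r_0<D$.

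No other triples exist. Otherwise $D<\infty$, and for some $r_0\in Q$ we could fix a middle point in $Q\cap(r_0,r_0+D)$ and let $r_1$ increase to $r_0+D$ within $Q$. Then $b_0\to\infty$, contradicting \eqref{E:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
By Lemma \ref{L:ndloc}, the standing assumptions of Section \ref{S:HL} hold with $q=p$. The local part of Proposition \ref{P:needle} and Lemma \ref{L:1d} give \eqref{E:needle} for all triples in $Q_\gamma$, for $\nu$-a.e.\ $\gamma\in G$. The argument of Section \ref{Ss:main} then gives \eqref{E:goal}, and with it $\CD_p(K,N)$.
\end{proof}

\end{document}
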